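\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hom}{\mathrm{Hom}}
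\newcommand{\Cox}{\mathrm{Cox}}

\begin{document}

\title[Conformal blocks via invariant theory]{Finite generation of the algebra of type A conformal blocks via classical invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moon and Yoo that the algebra of type A conformal blocks on a stable pointed curve is a finitely generated normal domain. Once conformal blocks are viewed as generalized theta functions, the proof rests on the finiteness theorems of Hilbert and Noether and an elementary estimate over a discrete valuation ring.
\end{abstract}

\maketitle

\section{Introduction}

The theory of \emph{conformal blocks} (\cite{TUY89}) attaches a finite dimensional vector space $\VV_{X, \ell, \vec{\lambda}}^{\dagger}$ to a stable pointed curve $X = (C, \bp) \in \overline{\cM}_{g, n}$, a level $\ell \ge 0$, and dominant weights $\vec{\lambda} = (\lambda^{1}, \dots, \lambda^{n})$ of $\mathfrak{sl}_{r}$ of level at most $\ell$. Its elements can be regarded as sections of a line bundle on the stack of parabolic $\SL_{r}$-bundles on $X$. Multiplying sections makes
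\[
	\VV_{X}^{\dagger} := \bigoplus_{\ell, \vec{\lambda}} \VV_{X, \ell, \vec{\lambda}}^{\dagger}
\]
a commutative $\CC$-algebra. In this paper we give a new proof of the following result of Moon and Yoo (\cite[Theorems 1.1 and 6.1]{MY18}).

\begin{theorem}[Theorem \ref{thm:singular}]\label{thm:main}
For every $r \ge 2$ and every $X \in \overline{\cM}_{g, n}$, the $\CC$-algebra $\VV_{X}^{\dagger}$ is finitely generated. It is also an integrally closed domain.
\end{theorem}

\subsection{Method of proof}

We replace the flag at each marked point by a framing of the fiber. This replaces the multigraded algebra $\VV_{X}^{\dagger}$ by the section ring $A_{X}$ of a single line bundle. Flags and nodes are both recovered from framings by taking invariants of a reductive group, so it suffices to treat $A_{X}$ for a smooth curve.

Twist a framed bundle and choose a basis $v_{1}, \dots, v_{N}$ of its sections. The $r$-fold wedge products of the $v_{a}$, together with their values at the marked points, give a point of a fixed representation of $\SL_{N}$. The polynomial invariants of this point form a finitely generated subalgebra $B \subset A_{X}$. We show that $A_{X}$ is integral over $B$ by testing on discrete valuation rings. The reason is that a section of level $\ell$ depends on each framing through products of $\ell$ minors, and on the basis through the $\ell$-th power of a determinant. Each copy of the determinant cancels the poles of one minor at every marked point (Proposition \ref{prop:estimate}).

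\subsection{Related works}

Moon and Yoo treat genus zero in \cite{MY17} and the general case in \cite{MY18}. They estimate the codimension of the unstable locus, compute the canonical divisor of a moduli space of stable parabolic bundles, show that this space is of Fano type, and apply \cite{BCHM10}. Zhang and Zhou extend that method to the classical Lie algebras (\cite{ZZ26}). The proof below is confined to type A. It needs no minimal model program, coarse moduli space, parabolic stability or codimension estimate, and it is the same for all $g$ and $n$. The only fact about conformal blocks that we use is Theorem \ref{thm:theta}, which is also the starting point of \cite{MY18}.

The closest earlier arguments are those for $n = 0$ by Belkale and Gibney (\cite{BG19}) and by Wilson (\cite{Wil21}). They extend sections to compactified moduli spaces built from torsion free sheaves, and the idea of controlling poles by the bound on the level appears there. Several other ingredients are classical. The coordinates in Section \ref{ssec:invariants} are Gieseker's (\cite{Gie77}), with the framings added, and Lemma \ref{lem:nullcone} adapts a standard step in his construction of moduli spaces. Section \ref{sec:finitegeneration} is an algebraic form of a lemma attributed to Seshadri (\cite[Lemma 4.15]{NR93}). For the relation of framed bundles to parabolic bundles and to nodal curves, see \cite{BBH12}. What we add is the direct proof that $A_{X}$ is finite over $B$, which handles all weights at once.

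\subsection{Notation and conventions}

The ground field is $\CC$, and $G = \SL_{r}$ with $r \ge 2$. A dominant weight is a partition $\lambda = (\lambda_{1} \ge \cdots \ge \lambda_{r} = 0)$. Its level is $\lambda_{1}$, and $V_{\lambda}$ is the corresponding irreducible representation. We write $V_{\vec{\lambda}}$ for the $G^{n}$-module $\bigotimes_{i} V_{\lambda^{i}}$. A \emph{pointed curve} $X = (C, \bp)$ is a connected projective curve with at worst nodes, together with $n \ge 0$ distinct smooth points $p^{1}, \dots, p^{n}$. It need not be stable. We also write $\bp$ for the divisor $\sum p^{i}$. A \emph{minor} may have any size, and the empty minor is $1$.

\section{Moduli stacks of bundles and conformal blocks}

In this section we set up the stacks and state the known results that we use.

\subsection{Parabolic bundles and framed bundles}

Let $X = (C, \bp)$ be a pointed curve. A $G$-bundle on $C$ is a rank $r$ vector bundle $E$ with an isomorphism $\delta : \det E \to \cO_{C}$. We usually omit $\delta$ from the notation.

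\begin{definition}
Let $\cM_{X}$ be the stack of $G$-bundles with a full flag $W_{\bullet}^{i}$ in each fiber $E|_{p^{i}}$, where $\dim W_{j}^{i} = j$. Let $\cF_{X}$ be the stack of $G$-bundles with a \emph{framing} $\phi = (\phi_{i})$, that is, with isomorphisms $\phi_{i} : E|_{p^{i}} \to \CC^{r}$ such that $\det \phi_{i} = \delta|_{p^{i}}$.
\end{definition}

The stack of $G$-bundles on $C$ is smooth and irreducible (\cite[Proposition 5.1]{BF19}), hence so are $\cM_{X}$ and $\cF_{X}$. On each of them, $\cL := \det R\Gamma(C, E)^{-1}$ denotes the determinant line bundle. For $\ell \ge 0$ and dominant weights $\vec{\lambda}$, define a line bundle on $\cM_{X}$ by
\[
	L_{\ell, \vec{\lambda}} := \cL^{\ell} \otimes \bigotimes_{i=1}^{n}\bigotimes_{j=1}^{r-1}
	\det(E|_{p^{i}}/W_{r-j}^{i})^{\lambda_{j}^{i} - \lambda_{j+1}^{i}}.
\]
Our main object is the graded algebra
\[
	A_{X} := \bigoplus_{\ell \ge 0} A_{X, \ell}, \qquad A_{X, \ell} := \rH^{0}(\cF_{X}, \cL^{\ell}).
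\]
The group $G^{n}$ acts on $\cF_{X}$ by changing the framing. Its action on $A_{X}$ is rational, because sections are determined by their restrictions to a nonempty invariant open substack of finite type. If $\Fl$ is the variety of full flags in $\CC^{r}$, then $\cM_{X} = [(\cF_{X} \times \Fl^{n})/G^{n}]$. So the Borel--Weil theorem gives identifications
\begin{equation}\label{eqn:BorelWeil}
	\rH^{0}(\cM_{X}, L_{\ell, \vec{\lambda}}) = (A_{X, \ell} \otimes V_{\vec{\lambda}})^{G^{n}},
\end{equation}
compatible with products. Here the $V_{\lambda}$ are multiplied in $\Cox(\Fl) = \bigoplus_{\lambda} V_{\lambda}$.

\subsection{Algebra of conformal blocks}

\begin{theorem}[{\cite{BL94, Pau96, LS97} for smooth curves, \cite[Theorem 1.7]{BF19} in general}]\label{thm:theta}
Let $X \in \overline{\cM}_{g, n}$. For $\ell \ge 0$ and weights $\lambda^{i}$ of level at most $\ell$, there are isomorphisms $\VV_{X, \ell, \vec{\lambda}}^{\dagger} \cong \rH^{0}(\cM_{X}, L_{\ell, \vec{\lambda}})$, under which the product of conformal blocks is the product of sections.
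\end{theorem}

For the products, see also \cite[Section 9]{BG19} and \cite[Section 2]{Man18}. It is well known that weights of higher level contribute nothing. We recall the proof by Hecke curves.

\begin{lemma}\label{lem:level}
Let $X$ be a pointed curve. If $\lambda_{1}^{i} > \ell$ for some $i$, then $\rH^{0}(\cM_{X}, L_{\ell, \vec{\lambda}}) = 0$.
\end{lemma}

\begin{proof}
Take any $\CC$-point $(E, \{W_{\bullet}^{i}\})$ of $\cM_{X}$. Put $p = p^{i}$ and $E_{j} = \ker(E \to E|_{p}/W_{j}^{i})$ for $1 \le j \le r-1$. Then $E_{r-1} \subset E \subset E_{1}(p)$, and $E_{1}(p)/E_{r-1}$ is a two dimensional vector space supported at $p$. Each line in it defines a bundle $E'$ between $E_{r-1}$ and $E_{1}(p)$, with determinant $(\det E_{r-1})(p) = \det E$ and with the flag $E_{j}/E'(-p)$ at $p$. Keeping the other flags, we get a morphism $\PP^{1} \to \cM_{X}$ through the given point.

The lines $E'/E_{r-1}$ form the bundle $\cO_{\PP^{1}}(-1)$, and the $E_{j}$ are constant. So $\cL$ has degree $1$ on $\PP^{1}$ and each $\det(E'/E_{j})$ has degree $-1$. Thus $L_{\ell, \vec{\lambda}}$ has degree $\ell - \lambda_{1}^{i} < 0$, and every section vanishes at the given point. Since $\cM_{X}$ is reduced, the lemma follows.
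\end{proof}

\begin{corollary}\label{cor:minors}
Let $s \in A_{X, \ell}$. The pull-back of $s$ by the action $G^{n} \times \cF_{X} \to \cF_{X}$ is a finite sum
\[
	s(E, u\phi) = \sum_{a} f_{a}(u)\, s_{a}(E, \phi), \qquad u = (u_{1}, \dots, u_{n}) \in G^{n},
\]
where $s_{a} \in A_{X, \ell}$ and each $f_{a}$ is a product of $\ell$ functions of the form $\prod_{i=1}^{n}\Delta_{i}(u_{i})$, the $\Delta_{i}$ being minors.
\end{corollary}

\begin{proof}
By \eqref{eqn:BorelWeil} and Lemma \ref{lem:level}, $A_{X, \ell}$ is a sum of modules $V_{\vec{\lambda}}^{*}$ with all $\lambda_{1}^{i} \le \ell$. So there is such an expansion in which the $f_{a}$ are matrix coefficients of these $V_{\vec{\lambda}}$. Now $V_{\lambda}$ is a summand of a tensor product of $\lambda_{1}$ exterior powers of $\CC^{r}$, and the matrix entries of an exterior power are minors. If $\lambda_{1} < \ell$, add empty minors.
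\end{proof}

\subsection{Classical finiteness theorems}

\begin{theorem}[{Hilbert, \cite[Chapter 1, \S\S 1--2]{MFK94}}]\label{thm:Hilbert}
Let a reductive group $H$ act rationally on a $\CC$-algebra $Q$. The Reynolds operator $Q \to Q^{H}$ is a $Q^{H}$-linear projection which commutes with equivariant homomorphisms. If $Q$ is finitely generated, so is $Q^{H}$.
\end{theorem}

\begin{theorem}[{Noether, \cite[Corollary 13.13]{Eis95}; \cite[7.1.7]{EGA}}]\label{thm:Noether}
Let $K$ be a finitely generated field extension of $\CC$, and let $Q \subset K$ be a finitely generated subalgebra. The integral closure of $Q$ in $K$ is a finite $Q$-module. It is the intersection of the discrete valuation rings which contain $Q$ and have fraction field $K$.
\end{theorem}

\section{A subalgebra of invariants and a valuation estimate}\label{sec:estimate}

In this section and the next, $X = (C, \bp)$ is a smooth pointed curve of any genus $g$, and $A = A_{X}$. We construct a finitely generated subalgebra $B \subset A$, and then prove the estimate which compares $A$ with $B$.

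\subsection{Construction of the subalgebra}\label{ssec:invariants}

Fix $x \in C \setminus \bp$ and set
\[
	c := g + n(r+1), \quad m := c + g, \quad N := r(c+1), \quad D := \cO_{C}(rmx).
\]
After tensoring with $\cO_{C}(mx)$, we regard $\cF_{X}$ as the stack of framed bundles $E$ with an isomorphism $\delta : \det E \to D$. Then $\chi(E) = N$. The twist does not change $\cL$, since it multiplies $\det R\Gamma(C, E)$ by a power of $\det E|_{x}$, which $\delta$ trivializes.

Let $\cU \subset \cF_{X}$ be the open substack where $E$ is globally generated and $\rH^{1}(E) = 0$. As $m \ge 2g$, it contains $\cO_{C}(mx)^{\oplus r}$, so it is dense. Let $\bR \to \cU$ be the $\GL_{N}$-torsor of bases $v = (v_{1}, \dots, v_{N})$ of $\rH^{0}(E)$. We view a basis as a map $v : \CC^{N} \to \rH^{0}(E)$. By the usual Quot scheme construction, $\bR$ is a smooth irreducible variety. Let $K$ be its function field.

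A function $s$ on $\bR$ has \emph{weight} $\ell$ if
\[
	s(E, \phi, vh) = (\det h)^{\ell} s(E, \phi, v) \quad \mbox{for all } h \in \GL_{N}.
\]
Evaluation on $(v_{1} \wedge \cdots \wedge v_{N})^{\otimes \ell}$ identifies $\rH^{0}(\cU, \cL^{\ell})$ with the regular functions of weight $\ell$. In this way $A \subset \cO(\bR) \subset K$.

Consider the vector space
\[
	Z := \Hom(\wedge^{r}\CC^{N}, \rH^{0}(D)) \oplus \Hom(\CC^{N}, \CC^{r})^{\oplus n},
\]
on which $\GL_{N}$ acts on the right by composition. There is an equivariant morphism $\bR \to Z$ sending $(E, \phi, v)$ to $(T, P_{1}, \dots, P_{n})$, where
\[
	T := \delta \circ \wedge^{r}v, \qquad P_{i} := \phi_{i} \circ v|_{p^{i}}.
\]

\begin{definition}
Let $S$ be the image of $\CC[Z] \to \cO(\bR)$, and let $B := S^{\SL_{N}}$.
\end{definition}

By Theorem \ref{thm:Hilbert}, $B$ is finitely generated and is the image of $\CC[Z]^{\SL_{N}}$. Both invariant rings are graded by weight. A scalar $t \in \GL_{N}$ multiplies $T$ by $t^{r}$ and $P_{i}$ by $t$, so every nonconstant homogeneous invariant has positive weight.

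\begin{lemma}\label{lem:subalgebra}
We have $B \ne \CC$ and $B \subset A$.
\end{lemma}

\begin{proof}
Since $h^{0}(\cO_{C}(mx)) = c+1$, there are points $y_{0}, \dots, y_{c}$ such that no nonzero section of $\cO_{C}(mx)$ vanishes at all of them. Trivialize $D$ at these points, so that $T(y_{j}) \in \wedge^{r}(\CC^{N})^{*}$. Then $T(y_{0}) \wedge \cdots \wedge T(y_{c}) \in \wedge^{N}(\CC^{N})^{*} = \CC$ is an invariant of weight one. On $\bR$ it is the determinant of the evaluation map $\CC^{N} \to \bigoplus_{j} E|_{y_{j}}$, which is nonzero for $E = \cO_{C}(mx)^{\oplus r}$. Thus $B \ne \CC$.

An element $b \in B$ of weight $\ell$ is a section of $\cL^{\ell}$ over $\cU$. To extend it to $\cF_{X}$, it suffices to show that it has no pole along any prime divisor in a smooth chart. Let $\fo$ be the local ring of such a divisor, and let $(\cE, \phi)$ be the corresponding framed bundle on $C_{\fo}$. Its generic fiber lies in $\cU$. Represent $R\Gamma(\cE)$ by finite free $\fo$-modules in degrees $0$ and $1$. By the Smith normal form, this complex is the direct sum of $\rH^{0}(\cE) \cong \fo^{N}$ and a complex $d : \fo^{q} \to \fo^{q}$ with $\det d \ne 0$. So if $v$ is an $\fo$-basis of $\rH^{0}(\cE)$, then $(\det d)\, v_{1} \wedge \cdots \wedge v_{N}$ generates $\det R\Gamma(\cE)$. In this trivialization $b$ takes the value $(\det d)^{\ell}\, b(\cE, \phi, v)$. The value lies in $\fo$, because the coordinates of $T$ and of the $P_{i}$ at $(\cE, \phi, v)$ do.
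\end{proof}

\subsection{Valuation estimate}

The next lemma explains the choice of $c$ and $N$.

\begin{lemma}\label{lem:nullcone}
Let $k \supset \CC$ be a field and let $z = (T, P_{1}, \dots, P_{n}) \in Z \otimes k$. Suppose that $b(z) \ne 0$ for some $b \in \CC[Z]^{\SL_{N}}$ of weight $\ell > 0$. Then $T(\wedge^{r}V) \ne 0$ for every subspace $V \subset k^{N}$ of codimension at most $g+n$.
\end{lemma}

\begin{proof}
Suppose that $T(\wedge^{r}V) = 0$. The subspace $V \cap \bigcap_{i} \ker P_{i}$ has codimension at most $g + n + nr = c$, so it contains a subspace $V'$ of codimension exactly $c$ in $k^{N}$. Let $h_{t}$ act by $t^{-1}$ on $V'$ and by $t^{r-1}$ on a complement. In a basis adapted to this splitting, every nonzero coordinate of $z$ involves at least one vector of the complement and at most $r-1$ vectors of $V'$. Hence $zh_{t}$ is polynomial in $t$. But $\det h_{t} = t^{rc - N} = t^{-r}$, so $b(zh_{t}) = t^{-r\ell}b(z)$ is not polynomial in $t$. This is a contradiction.
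\end{proof}

\begin{proposition}\label{prop:estimate}
Let $b \in B$ be a nonzero homogeneous element of positive weight. Then every element of $A$ is integral over $S[1/b]$.
\end{proposition}

\begin{proof}
Let $\fo \supset S[1/b]$ be a discrete valuation ring with fraction field $K$ and residue field $k$. By Theorem \ref{thm:Noether}, we must show that $A \subset \fo$. Let $(E, \phi, v)$ be the object over $C_{K}$ given by the generic point of $\bR$. The coordinates of its image $(T, P_{1}, \dots, P_{n})$ lie in $\fo$. Since $b$ is a unit of $\fo$, Lemma \ref{lem:nullcone} applies to their reduction to $k$. We denote reduction by a bar.

\smallskip
\noindent\textsf{Step 1.} \emph{We extend $(E, \delta)$ to $C_{\fo}$ so that the $v_{a}$ remain regular.}

Let $\iota : C_{K} \to C_{\fo}$ be the inclusion, let $\cE' \subset \iota_{*}E$ be the subsheaf generated by $v_{1}, \dots, v_{N}$, and let $\cE$ be its double dual. Since $C_{\fo}$ is regular of dimension two, $\cE$ is locally free and agrees with $\cE'$ outside a subset of codimension two. Its generic fiber is $E$, because $E$ is globally generated.

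Where $\cE = \cE'$, the line bundle $\det \cE$ is generated by the wedge products of the $v_{a}$, and $\delta$ sends these into $\rH^{0}(D) \otimes \fo$. By normality, $\delta$ extends to a homomorphism $\det \cE \to D_{\fo}$ on all of $C_{\fo}$. Its divisor of zeros is a multiple of the irreducible special fiber $C_{k}$. Lemma \ref{lem:nullcone} with $V = k^{N}$ gives $\overline{T} \ne 0$, so this multiple is zero. Thus $\delta : \det \cE \to D_{\fo}$ is an isomorphism.

\smallskip
\noindent\textsf{Step 2.} \emph{We show that $\rH^{1}(\cE(-\bp)) = 0$.}

Otherwise $\rH^{1}(C_{k}, \overline{\cE}(-\bp)) \ne 0$, by base change and Nakayama's lemma. Serre duality then gives a nonzero map $\alpha : \overline{\cE} \to \omega_{C_{k}}(\bp)$. The kernel $V$ of
\[
	\alpha \circ \overline{v} : k^{N} \to \rH^{0}(\omega_{C_{k}}(\bp))
\]
has codimension at most $g+n$. The sections in $\overline{v}(V)$ lie in the sheaf $\ker \alpha$, which has rank $r-1$. Hence $\overline{T}(\wedge^{r}V) = 0$, contradicting Lemma \ref{lem:nullcone}.

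It follows that $\rH^{1}(\cE) = 0$, and that $\rH^{0}(\cE) \cong \fo^{N}$ surjects onto $\bigoplus_{i} \cE|_{p^{i}}$.

\smallskip
\noindent\textsf{Step 3.} \emph{We bound the poles of the framing $\phi$.}

Choose a framing $\psi$ of $\cE$ over $\fo$, and write $\phi_{i} = u_{i}\psi_{i}$ with $u_{i} \in G(K)$. By Step 2, $\psi$ induces a surjection $\rH^{0}(\cE) \to \fo^{nr}$. Choose an $\fo$-basis $e$ of $\rH^{0}(\cE)$ in which this map is the projection to the first $nr$ coordinates. Write $v = eM$. By Step 1, the $N \times N$ matrix $M$ has entries in $\fo$. We claim that for all minors $\Delta_{1}, \dots, \Delta_{n}$,
\begin{equation}\label{eqn:key}
	\det M \cdot \prod_{i=1}^{n} \Delta_{i}(u_{i}) \in \fo.
\end{equation}
The first $nr$ rows of $M$ form the $r \times N$ blocks $M_{i} = \psi_{i} \circ v|_{p^{i}}$, and $u_{i}M_{i} = P_{i}$ also has entries in $\fo$. Let $\Delta_{i}$ be the minor with rows $I_{i}$ and columns $J_{i}$. For every $i$, replace the rows $J_{i}$ of the block $M_{i}$ by the rows $I_{i}$ of $u_{i}M_{i}$. This multiplies $M$ on the left by a block diagonal matrix of determinant $\pm\prod_{i}\Delta_{i}(u_{i})$. The resulting matrix still has entries in $\fo$, which proves \eqref{eqn:key}.

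\smallskip
\noindent\textsf{Step 4.} \emph{We evaluate a section $s \in A_{X, \ell}$.}

As an element of $K$, the section $s$ is $s(E, \phi, v)$. By Corollary \ref{cor:minors},
\[
	s(E, \phi, v) = (\det M)^{\ell} s(E, u\psi, e) = \sum_{a} (\det M)^{\ell} f_{a}(u)\, s_{a}(E, \psi, e).
\]
Each $(\det M)^{\ell}f_{a}(u)$ is a product of $\ell$ expressions of the form \eqref{eqn:key}, so it lies in $\fo$. Each $s_{a}(E, \psi, e)$ lies in $\fo$, because $(\cE, \psi)$ is an $\fo$-point of $\cF_{X}$ and $e_{1} \wedge \cdots \wedge e_{N}$ generates $\det R\Gamma(\cE)$. Therefore $s \in \fo$.
\end{proof}

\section{Finite generation}\label{sec:finitegeneration}

We keep the notation of Section \ref{sec:estimate}, and pass from $S[1/b]$ to $B$ by averaging.

\begin{theorem}\label{thm:framed}
For a smooth pointed curve $X$, the algebra $A_{X}$ is a finite $B$-module. In particular, $A_{X}$ is finitely generated and each $A_{X, \ell}$ is finite dimensional.
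\end{theorem}

\begin{proof}
Let $0 \ne s \in A_{X, \ell}$, and let $\nu$ be a discrete valuation of $K$ which is nonnegative on $B$. We show that $\nu(s) \ge 0$.

Choose finitely many nonzero generators $b_{j}$ of $B$, of weights $d_{j} > 0$. There is at least one, by Lemma \ref{lem:subalgebra}. Let $b$, of weight $d$, be a generator for which $\nu(b_{j})/d_{j}$ is smallest. The weight zero part $B[1/b]_{0}$ of $B[1/b]$ is spanned by the fractions $\prod_{j} b_{j}^{a_{j}}/b^{a}$ with $a_{j} \ge 0$ and $\sum_{j} a_{j}d_{j} = ad$. So $\nu$ is nonnegative on $B[1/b]_{0}$.

By Proposition \ref{prop:estimate}, the $\GL_{N}$-invariant function $f = s^{d}/b^{\ell}$ satisfies a monic equation with coefficients in $S[1/b]$. Apply the Reynolds operator of $\GL_{N}$, acting on $\cO(\bR)[1/b]$, to this equation. We get a monic equation for $f$ with coefficients in $S[1/b]^{\GL_{N}} = B[1/b]_{0}$. Hence $\nu(f) \ge 0$, and $d\,\nu(s) \ge \ell\,\nu(b) \ge 0$.

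By Theorem \ref{thm:Noether}, $A_{X}$ is contained in the integral closure of $B$ in $K$, which is a finite $B$-module. It is a $B$-submodule by Lemma \ref{lem:subalgebra}, so it is finite as well.
\end{proof}

\section{Arbitrary stable curves}

It remains to restore the flags and the nodes. One application of Hilbert's theorem does both.

\begin{theorem}\label{thm:singular}
For every $X = (C, \bp) \in \overline{\cM}_{g, n}$, the algebra $\VV_{X}^{\dagger}$ is finitely generated, and it is an integrally closed domain.
\end{theorem}

\begin{proof}
Let $\kappa \ge 0$ be the number of nodes of $C$, and let $\pi : \bigsqcup_{j \in J} C_{j} \to C$ be the normalization. Let $X_{j}$ be the curve $C_{j}$, marked at the preimages of the $p^{i}$ and of the nodes.

Given framed bundles on the $X_{j}$, we glue the two fibers over each node by means of their framings. This identifies $\prod_{j} \cF_{X_{j}}$ with the stack of $G$-bundles on $C$ framed at the $p^{i}$ and at the nodes. So $\prod_{j} \cF_{X_{j}} \to \cF_{X}$ is a $G^{\kappa}$-torsor. There is an exact sequence
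\[
	0 \to E \to \pi_{*}\pi^{*}E \to \bigoplus_{y \text{ a node}} E|_{y} \to 0,
\]
and $\delta$ trivializes each $\det E|_{y}$. Hence the pull-back of $\cL$ is $\boxtimes_{j}\cL$, equivariantly for $G^{\kappa+n}$. Therefore
\begin{equation}\label{eqn:gluing}
	A_{X, \ell} = \rH^{0}\Big(\prod_{j} \cF_{X_{j}}, \boxtimes_{j}\cL^{\ell}\Big)^{G^{\kappa}}
	= \Big(\bigotimes_{j} A_{X_{j}, \ell}\Big)^{G^{\kappa}}.
\end{equation}
The K\"unneth formula applies here because the stacks are smooth and the $A_{X_{j}, \ell}$ are finite dimensional. Indeed, choose a basis $s_{a}$ of the sections on the first factor which is dual to evaluation at points $\xi_{a}$. Any section $s$ on the product agrees pointwise with $\sum_{a} s_{a} \boxtimes s(\xi_{a}, -)$, and we conclude by induction on $|J|$.

Let the torus $H_{0} := \{(t_{j}) \in (\CC^{*})^{J} \mid \prod_{j} t_{j} = 1\}$ act on $\bigotimes_{j} A_{X_{j}, \ell_{j}}$ by $\prod_{j} t_{j}^{\ell_{j}}$. This action is trivial exactly when all the $\ell_{j}$ are equal. By Theorem \ref{thm:theta}, Lemma \ref{lem:level}, \eqref{eqn:BorelWeil} and \eqref{eqn:gluing}, we have isomorphisms of algebras
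\[
	\VV_{X}^{\dagger} \cong \bigoplus_{\ell, \vec{\lambda}} \rH^{0}(\cM_{X}, L_{\ell, \vec{\lambda}})
	\cong \Big(\bigotimes_{j} A_{X_{j}} \otimes \Cox(\Fl)^{\otimes n}\Big)^{H_{0} \times G^{\kappa+n}},
\]
where the sum runs over all $\ell \ge 0$ and all dominant $\vec{\lambda}$. Each $A_{X_{j}}$ is finitely generated by Theorem \ref{thm:framed}, and $\Cox(\Fl)$ is generated by the Pl\"ucker coordinates. By Theorem \ref{thm:Hilbert}, $\VV_{X}^{\dagger}$ is finitely generated.

Finally, $\cM_{X}$ is reduced and irreducible, so a product of nonzero homogeneous elements is nonzero. As the grading group is free abelian, $\VV_{X}^{\dagger}$ is a domain and its integral closure is graded. A nonzero homogeneous element of the integral closure is a rational section of a line bundle on $\cM_{X}$, and it satisfies a homogeneous monic equation with coefficients in $\VV_{X}^{\dagger}$. Some coefficient other than the leading one is nonzero, so the degree $(\ell, \vec{\lambda})$ of the element has $\ell \ge 0$ and $\vec{\lambda}$ dominant. Since $\cM_{X}$ is smooth, the equation also shows that the section is regular. Thus it lies in $\VV_{X}^{\dagger}$.
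\end{proof}

\begin{remark}
Formula \eqref{eqn:gluing} takes the place of the factorization argument in \cite[Section 6]{MY18}. In general, the weights at the nodes give a filtration of the algebra $\VV_{X}^{\dagger}$, and factorization describes the associated graded algebra (\cite[Section 3]{Man18}). With framings at the nodes we obtain $\VV_{X}^{\dagger}$ itself as a ring of invariants.
\end{remark}

\end{document}
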